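\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\overlap}{\mathsf{overlap}}
\newcommand{\MI}{\mathsf{MI}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\fit}{\mathsf{fit}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Jb}{\bar J}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{Sharp Thresholds for Multi-Response Shuffled Regression\\ on Both Sides of the Interpolation Limit}
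\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of the permutation $\Pi_*$ in the model $Y=\Pi_*XB_*+W$, where $X$ is an $n\times d$ standard Gaussian design, $Y$ has $m$ columns, and both $B_*$ and the covariance of the Gaussian noise are unknown. Lufkin, Wu and Xu found the sharp thresholds for $m=1$ and $d=o(n)$, where not knowing $B_*$ costs nothing. We find them for every coefficient matrix, every $m=o(\sqrt{n\log n})$, and every $d$ with $d/n$ bounded away from one. This includes $d\gg n$, where least squares fits all permutations perfectly. The answer is given by an explicit learning curve $J(t)$ derived from the Marchenko--Pastur law. The optimal overlap jumps from zero to one when the average of $J$ over $[0,n]$ crosses $\log n$, and exact recovery occurs when, in addition, $J(n)$ crosses $2\log n$. In particular, with enough responses the permutation can be recovered with up to $(\frac14-o(1))nm/\log n$ covariates, and no more. Counterexamples show that neither assumption on the dimensions can be dropped.
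\end{abstract}

\section{Introduction}

Suppose that we observe $X\in\R^{n\times d}$ and
\begin{equation}\label{eq:model}
Y=\Pi_*XB_*+W\in\R^{n\times m},\qquad\text{that is,}\qquad y_i=B_*^\top x_{\pi_*(i)}+w_i,\quad i\in[n].
\end{equation}
The rows $x_i\sim\calN(0,I_d)$ and $w_i\sim\calN(0,\Sigma)$ are all independent. The permutation $\pi_*$, the coefficients $B_*\in\R^{d\times m}$ and the noise covariance $\Sigma\succ0$ are unknown. Signal strength is described by
\[
s_1,\dots,s_m\triangleq\text{the eigenvalues of }\Sigma^{-1}B_*^\top B_*.
\]
When these are all equal we call their common value $\SNR$. Let $\overlap(\hat\pi,\pi_*)$ be the fraction of indices on which $\hat\pi$ and $\pi_*$ agree. An estimator achieves \emph{exact recovery} if $\Prob[\hat\pi=\pi_*]\to1$, and \emph{almost exact recovery} if its overlap tends to one in probability.

For one response, Pananjady, Wainwright and Courtade \cite{PWC18} located the exact recovery threshold between two powers of $n$. Lufkin, Wu and Xu \cite[Theorem 1]{LWX24} proved that for $d=o(n)$ the thresholds are $\SNR=n^4$ for exact and $\SNR=n^2$ for almost exact recovery. They asked about larger $d$, and conjectured the thresholds $n^{4/m}$ and $n^{2/m}$ for a moderate number $m$ of responses. All of these are \emph{oracle} thresholds, the ones that apply when $B_*$ is known. They compare the mutual information of one pair,
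\[
J_\infty\triangleq\frac12\sum_{j=1}^m\log(1+s_j),
\]
with $2\log n$ and $\log n$. Recently, Wang and Hu \cite{WH26} attained the oracle thresholds when $d+m=o(\sqrt{n\log n})$, assuming weak correlations in the case of exact recovery.

In higher dimensions the oracle thresholds are wrong, because part of the information in the sample is spent on learning $B_*$. This paper determines that cost. We keep $m=o(\sqrt{n\log n})$, put no condition on $B_*$ or $\Sigma$, and allow $d$ to be sublinear, proportional to $n$, or far larger than $n$.

\section{Least squares and the learning curve}\label{sec:curve}

The estimator in \cite{PWC18,LWX24} minimizes $\|Y-\Pi XB\|_F^2$ over $\Pi$ and $B$. Once $d\ge n$, every $\Pi$ has zero residual, and $B_*$ is not determined even by noiseless matched data. Nevertheless, matched data still help to \emph{predict} a response from its covariates, and this is what matters for matching.

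For $s,\alpha\ge0$, let $\tau=\tau(s,\alpha)\in[1,1+s]$ be the positive root of $(\tau-1)(\tau+\alpha s)=s\tau$, and define an effective signal-to-noise ratio $R$:
\begin{equation}\label{eq:tau}
\tau(s,\alpha)=\frac{1+s-\alpha s+\sqrt{(1+s-\alpha s)^2+4\alpha s}}2,\qquad R(s,\alpha)\triangleq\frac{1+s}{\tau(s,\alpha)}-1.
\end{equation}
The quantity $\tau$ is classical \cite{MP67,TH99}. It is the limiting prediction error of optimally tuned ridge regression with $\alpha d$ samples, unit noise and signal strength $s$. The \emph{learning curve} and its average are
\begin{equation}\label{eq:J}
J(t)\triangleq\frac12\sum_{j=1}^m\log\frac{1+s_j}{\tau(s_j,t/d)},\qquad \Jb\triangleq\frac1n\int_0^nJ(t)\,dt,
\end{equation}
with $J(t)=0$ for $t\le0$. Informally, $J(t)$ is the information in a new pair for someone who has seen $t$ matched pairs. The whole sample carries information $n\Jb$, to be compared with the entropy $n\log n$ of $\pi_*$. A single transposition is tested with the help of all the other pairs, so it involves $J(n)$. The next lemma, like all lemmas stated without proof, is proved in the appendix.

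\begin{lemma}\label{lem:curve}
Let $s,\alpha>0$ and $\kappa=s/(1+s)$.
\begin{enumerate}
\item[(i)] $R$ is nondecreasing in each argument, and $R(\lambda s,\alpha)\le\lambda^2R(s,\alpha)$ for $\lambda\ge1$.
\item[(ii)] $\tau\ge(1-\alpha)(1+s)$. If $\alpha>1$, then $\tau\le\frac\alpha{\alpha-1}$. If $\alpha\kappa<1$, then $1-\alpha\kappa\le\frac{R}{\alpha\kappa^2}\le\frac1{1-\alpha\kappa}$.
\item[(iii)] If $|d-n|\ge\epsilon n$ with $\epsilon\in(0,1)$, then $J((1\pm\delta)n)=(1+O_\epsilon(\delta))J(n)$ for $0\le\delta\le\epsilon/2$, and $J(n)=O_\epsilon(\Jb)$.
\end{enumerate}
\end{lemma}

Here $O_\epsilon$ hides a constant that depends only on $\epsilon$. By (ii),
\begin{equation}\label{eq:oracle}
J_\infty-\frac m2\log\frac t{t-d}\le J(t)\le J_\infty\qquad(t>d).
\end{equation}

\section{Main results}

Throughout, $\epsilon\in(0,1)$ is fixed, and $d$, $m$, $B_*$ and $\Sigma$ may vary with $n$ subject to
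\begin{equation}\label{eq:dims}
m=o\big(\sqrt{n\log n}\big),\qquad|d-n|\ge\epsilon n.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:dims}. There are estimators $\hat\pi$ and $\tilde\pi$, depending only on $X$, $Y$ and $\epsilon$, for which the following hold uniformly in $\pi_*$, $B_*$ and $\Sigma$.
\begin{enumerate}
\item[(a)] Exact recovery: If $\Jb\ge(1+\epsilon)\log n$ and $J(n)\ge(2+\epsilon)\log n$, then $\Prob[\hat\pi=\pi_*]=1-o(1)$.
\item[(b)] Almost exact recovery: If $\Jb\ge(1+\epsilon)\log n$, then $\E[\overlap(\tilde\pi,\pi_*)]=1-o(1)$.
\end{enumerate}
\end{theorem}

Both conditions are optimal for every spectrum, even if $\Sigma$ is known and $B_*^\top B_*$ is known up to a factor $1+\epsilon$. Below the threshold for $\Jb$, no positive fraction of the permutation can be recovered.

\begin{theorem}\label{thm:converse}
Assume \eqref{eq:dims}. Let $s_1,\dots,s_m\ge0$, at most $d$ of them nonzero, and define $J$ by \eqref{eq:J}. Let $\pi_*$ be uniform, $\Sigma=I_m$, and $\mathcal B=\{B:\diag(s)\preceq B^\top B\preceq(1+\epsilon)\diag(s)\}$. The following hold for every estimator $\hat\pi$.
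\begin{enumerate}
\item[(a)] If $J(n)\le(2-\epsilon)\log n$, then $\inf_{B_*\in\mathcal B}\Prob[\hat\pi=\pi_*]=o(1)$.
\item[(b)] If $\Jb\le(1-\epsilon)\log n$, then $\inf_{B_*\in\mathcal B}\E[\overlap(\hat\pi,\pi_*)]=o(1)$.
\end{enumerate}
\end{theorem}

The table evaluates the thresholds, to first order, when $s_1=\dots=s_m=\SNR$.

\begin{center}\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c}
Regime & Almost exact recovery & Exact recovery\\\hline
$d=o(n)$, $dm=o(n\log n)$ & $1+\SNR=n^{2/m}$ & $1+\SNR=n^{4/m}$\\
$d/n\to\rho<1$, $m=o(\log n)$ & $\SNR=n^{\frac2{(1-\rho)m}}$ & $\SNR=n^{\frac1m\max\{4,\frac2{1-\rho}\}}$\\
$d=o(n)$, $\frac{dm}{n\log n}\to\beta$, $\SNR=\frac{\theta d}n$ & $\beta(\theta-\log(1+\theta))=2$ & $\beta\theta^2/(1+\theta)=4$\\\hline
$d/n\to\rho>1$, $\SNR\to\infty$ & \multicolumn{2}{c}{$m=2\log n\big/\big(1+(\rho-1)\log(1-1/\rho)\big)$}\\
$dm/(n\log n)\to\infty$ & \multicolumn{2}{c}{$\SNR/(1+\SNR)=2\sqrt{d\log n/(nm)}$}
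\end{tabular}
\end{center}

The first, second and fifth rows follow from Lemma~\ref{lem:curve}(ii). The third uses $(\tau-1)/s=\tau/(\tau+\alpha s)$ with $\tau\to1$, and the fourth uses $\tau/(1+s)\to1-\alpha$ for $\alpha<1$.

The first row contains the thresholds of \cite[Theorem 1]{LWX24} and those conjectured there. The third row shows that the oracle thresholds fail as soon as $dm\asymp n\log n$, although $d=o(n)$. The last two rows show that $n\ge d$ is not needed to recover the permutation. For example, if $d=2n$ and the noise is small, about $6.52\log n$ responses are necessary and sufficient. If $m\gg\log n$, the largest feasible dimension is $(\frac14+o(1))nm/\log n$.

One would like Theorem~\ref{thm:main} to hold without \eqref{eq:dims}, but that statement is false.

\begin{proposition}\label{prop:sharp}
In each of the following cases there is a prior on $(B_*,\Sigma)$ under which $J(n)\ge\Jb\ge3\log n$ with probability $1-o(1)$, and yet almost exact recovery of a uniform $\pi_*$ is impossible: (a) $m=d\sim C_0\sqrt{n\log n}$ for a suitable constant $C_0$; (b) $m=2$ and $d=n-1$.
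\end{proposition}

\section{Further related work}

With $B_*$ and $\Sigma$ known, \eqref{eq:model} is Gaussian database alignment \cite{DCK19,DCK23}, also studied as geometric planted matching \cite{KNW22,WWXY22}. For unknown $B_*$, Zhang, Slawski and Li \cite{ZSL22} proved necessary conditions in terms of its stable rank, and sufficient conditions of a similar form when the number of shuffled rows is limited. The detection version of the problem is studied in \cite{GWX26}, and its low-degree complexity in \cite{Li25}.

The closest recent work is \cite{WH26}, which also allows an unknown covariance for $X$ and more than two databases. Besides the result quoted in the introduction, it treats weak correlations in the window $d=m\asymp\sqrt{n\log n}$. There it finds the almost exact threshold through a free convolution and proves a converse for exact recovery. Unequal dimensions are not covered by that analysis. The window lies just outside \eqref{eq:dims}, and Proposition~\ref{prop:sharp}(a) is in the spirit of those results.

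The last row of the table reads $nr^2=4\log n$, where $r=\frac{\SNR}{1+\SNR}\sqrt{m/d}$ is the correlation between matched off-diagonal entries of $XX^\top$ and $YY^\top$ under white noise. This agrees with the threshold for matching Gaussian graphs with independent edges \cite{Gan22,WXY22}.

\section{Proof of Theorem \ref{thm:main}}

We relabel the covariates so that $\pi_*=\id$, and take $n$ large. The constant $\delta>0$ is small in terms of $\epsilon$. Constants $c,C>0$ may depend on the small constants already fixed, but never on $n,d,m,B_*,\Sigma$. The abbreviation w.h.p.\ means with probability $1-o(1)$.

As in \cite{LWX24}, permutations with many and with few errors are treated separately. For the former, \cite{LWX24} uses a net of coefficient vectors. Here such a net has $e^{\Omega(dm)}$ points, which is too many. We instead judge a permutation by how well one part of the data predicts another. The key observation is that only $O(m^2)$ parameters of the fitted predictor can help a wrong permutation, whatever the value of $d$.

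Both parts use a reduction of the covariates to $O(m)$ learned features. For a fixed matrix $\Phi$, let $\MI(\Phi)$ be the mutual information between $\Phi^\top x$ and $y$ in a fresh matched pair.

\begin{lemma}\label{lem:features}
For each small $\delta>0$ there are constants $K_1,c>0$ and a rule that maps any $k\le n$ pairs to a matrix $\Phi$ with $d$ rows and at most $K_1m$ orthonormal columns, with the following properties. The rule is invariant under invertible linear maps of the responses. If the pairs are independent matched pairs, then with probability at least $1-e^{-cn}$,
\[
\MI(\Phi)\ge(1-4\delta)J(k-4\delta n)-\delta\log n.
\]
\end{lemma}

\subsection{Permutations with many errors}\label{sec:many}

Let $\varphi_\Gamma$ be the density of $\calN(0,\Gamma)$. A \emph{kernel} $\theta=(A,\Gamma)$, with $\Gamma\succ0$, stands for the conditional law $y\sim\calN(Af,\Gamma)$ given a feature vector $f$. For $V\succ0$ put
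\[
\lambda^V_\theta(f,y)\triangleq\log\frac{\varphi_\Gamma(y-Af)}{\varphi_V(y)},\qquad
D^V(\theta)\triangleq\frac12\Big[\Tr V^{-1}(AA^\top+\Gamma)-m-\log\det V^{-1}\Gamma\Big]\ge0.
\]
We omit the superscript when $V=I_m$.

Let $K=\lceil1/\delta\rceil$, and fix disjoint blocks $T_a\subset[n]$, $a\in\mathbb Z_K$, of size $\lfloor n/K\rfloor$. Let $V_a$ be the average of $y_iy_i^\top$ over $T_{a-1}$. For a permutation $\pi$ and $1\le\ell<K$, let $\Phi^\pi_{a\ell}$ be the output of Lemma~\ref{lem:features}, with $1/(5K)$ in place of $\delta$, on the pairs $(x_{\pi(i)},y_i)$ with $i\in T_{a-\ell}\cup\dots\cup T_{a-1}$. Given kernels $(\theta_{a\ell})$, the \emph{score} of a row $i\in T_a$ is
\begin{equation}\label{eq:score}
\frac1K\sum_{\ell=1}^{K-1}\Big[\lambda^{V_a}_{\theta_{a\ell}}\big((\Phi^\pi_{a\ell})^\top x_{\pi(i)},y_i\big)-\delta D^{V_a}(\theta_{a\ell})\Big].
\end{equation}
As with the Shapley value, averaging over $\ell$ gives each row an equal share of the total information. Let $\fit_h(\pi)$ be the maximum, over all kernels, of the number of rows with score at least $h$. Our first estimator is
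\[
\tilde\pi\in\arg\max_\pi\ \fit_{(1+\epsilon/2)\log n}(\pi).
\]

The fit is invariant under invertible linear maps of the responses. In analyzing it we may therefore assume that $y_i\sim\calN(0,I_m)$. The next lemma allows us to replace $V_a$ by $I_m$.

\begin{lemma}\label{lem:whiten}
For $i\in T_a$ let $\omega_i=\log(\varphi_I(y_i)/\varphi_{V_a}(y_i))$. There is an event $\calE$ of probability $1-o(1)$ on which $\sum_i|\omega_i|=o(n\log n)$, $\sum_i\|y_i\|^2\le2nm$, and $|D^{V_a}(\theta)-D(\theta)|\le\frac12D(\theta)+o(\log n)$ uniformly in $a$ and $\theta$.
\end{lemma}

The maximum over kernels is controlled by the classical method of mixtures.

\begin{lemma}\label{lem:mixture}
Fix $\gamma\in(0,1)$ and let $m\le p=o(n)$. There is a probability measure $\varpi$ on kernels such that, for any collection of at most $n$ points $(f_i,y_i)\in\R^p\times\R^m$ and any kernel $\theta$,
\[
\log\int e^{\sum_i\lambda_{\theta'}(f_i,y_i)}\varpi(d\theta')\ge\sum_i\lambda_\theta(f_i,y_i)-\gamma nD(\theta)-Cp^2-\frac{Cp}n\sum_i\big(\|f_i\|^2+\|y_i\|^2\big).
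\]
\end{lemma}

Let $\fc(\pi)$ be the number of cycles of $\pi$, including fixed points. The following estimate is the core of the paper. It is used again for Theorem~\ref{thm:converse}.

\begin{lemma}\label{lem:fit}
Fix $\eta\in(0,1)$. There is a constant $C_\epsilon$, depending only on $\epsilon$, such that:
\begin{enumerate}
\item[(i)] If $h\le\Jb-C_\epsilon\delta(\Jb+\log n)$, then $\fit_h(\id)\ge(1-\eta)n$ w.h.p.
\item[(ii)] For every $\pi$ and every $0\le h\le2\log n$,
\[
\Prob\big[\fit_h(\pi)\ge(1-\eta)n,\ \calE\big]\le\exp\big(-(n-\fc(\pi))h+5\eta n\log n\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\Phi=\Phi^{\id}_{a\ell}$, and let $\theta_{a\ell}$ be the true conditional law of $y$ given $\Phi^\top x$. Then $D(\theta_{a\ell})=\MI(\Phi)$. A row $i\in T_a$ is independent of $\Phi$. Given $\Phi$, its log-likelihood ratio $\lambda_{\theta_{a\ell}}$ has mean $\MI(\Phi)$ and variance
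\begin{equation}\label{eq:infovar}
\sum_j\rho_j^2\le2\,\MI(\Phi),
\end{equation}
where the $\rho_j$ are the canonical correlations of $\Phi^\top x$ and $y$. By Chebyshev's inequality it is at least $(1-\delta)\MI(\Phi)-\delta\log n$ with probability $1-O(1/\log n)$. Lemma~\ref{lem:features} gives $\MI(\Phi)\ge(1-\delta)J((\ell-1)n/K)-\delta\log n$ w.h.p. Hence, by Lemma~\ref{lem:whiten} and Markov's inequality, w.h.p.\ all but $o(n)$ rows have score at least
\[
\frac{1-4\delta}K\sum_{\ell=0}^{K-2}J(\ell n/K)-3\delta\log n\ \ge\ (1-4\delta)\big(\Jb-2\delta J(n)\big)-3\delta\log n,
\]
where we used that $J$ is nondecreasing. Now use $J(n)=O_\epsilon(\Jb)$.

(ii) \emph{Step 1: Fixing an order of the blocks.} Suppose that the event occurs. Start with the rows of score at least $h$. Delete the smallest element of every cycle of $\pi$, and then delete every block in which fewer than $\eta n/K$ rows remain. The resulting set $S$ contains no cycle of $\pi$, and $|S|\ge n-\fc(\pi)-2\eta n$.

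Sum \eqref{eq:score} over $S$ and group the terms by $r=a-\ell\in\mathbb Z_K$. The total is an average over $r$, so one group has sum at least $|S|h$. For this $r$ write $S_\ell=S\cap T_{r+\ell}$, $\Phi_\ell=\Phi^\pi_{r+\ell,\ell}$ and $\theta_\ell=\theta_{r+\ell,\ell}$. With $\gamma=\delta\eta/(2K)$, Lemma~\ref{lem:whiten} gives
\begin{equation}\label{eq:witness}
\sum_{\ell:S_\ell\ne\emptyset}\Big[\sum_{i\in S_\ell}\lambda_{\theta_\ell}(\Phi_\ell^\top x_{\pi(i)},y_i)-\gamma nD(\theta_\ell)\Big]\ge|S|h-o(n\log n).
\end{equation}
There are at most $K2^n$ choices of $(r,S)$. We fix one and bound the probability that $\calE$ occurs and \eqref{eq:witness} holds for some kernels.

\emph{Step 2: Removing the dimension $d$.} Let $\mathcal U$ be the column space of $B_*$, and let $\xi_i$ be the coordinates of the projection of $x_i$ in an orthonormal basis of $\mathcal U$. The projections of the $x_i$ onto $\mathcal U^\perp$ are independent of $(\xi,Y)$. Let $\Psi_\ell$ be an orthonormal basis for the projection of the column space of $\Phi_\ell$ onto $\mathcal U^\perp$. For $i\in S_\ell$ put
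\[
g_i=\Psi_\ell^\top x_{\pi(i)},\qquad f_i=(\xi_{\pi(i)},g_i),
\]
padding $g_i$ with fresh standard Gaussians so that $f_i$ has dimension $p=(K_1+1)m$. The matrix $\Psi_\ell$ depends only on the pairs $(x_{\pi(i)},y_i)$ with $i\in T_r\cup\dots\cup T_{r+\ell-1}$. By induction on $\ell$, the $g_i$ are therefore independent standard Gaussian vectors, independent of $(\xi,Y)$.

Moreover $\Phi_\ell^\top x_{\pi(i)}=O_\ell f_i$ for a matrix with $O_\ell O_\ell^\top=I$. Replacing $A$ by $AO_\ell$ in a kernel does not change $D$. Thus \eqref{eq:witness} holds, for some kernels, with $f_i$ in place of $\Phi_\ell^\top x_{\pi(i)}$.

\emph{Step 3: A likelihood ratio.} For deterministic kernels,
\[
\E\exp\Big(\sum_\ell\sum_{i\in S_\ell}\lambda_{\theta_\ell}(f_i,y_i)\Big)=1.
\]
Indeed, a nonempty set $S$ containing no cycle has an element $i\notin\pi(S)$. Then $y_i$ is independent of all the other variables in the sum, and integrating it out removes its term. Induction on $|S|$ proves the identity. Consequently
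\[
M\triangleq\prod_\ell\int\exp\Big(\sum_{i\in S_\ell}\lambda_\theta(f_i,y_i)\Big)\varpi(d\theta)
\]
has mean one. By the chi-squared tail bound, $\sum_{i\in S}\|f_i\|^2\le2pn+6n\log n$ except with probability $e^{-2n\log n}$. When this bound, $\calE$ and \eqref{eq:witness} all hold, Lemma~\ref{lem:mixture} and $p^2=o(n\log n)$ give $\log M\ge|S|h-o(n\log n)$. Markov's inequality and the union bound over $(r,S)$ finish the proof.
\end{proof}

We can now prove Theorem~\ref{thm:main}(b). The number of permutations with $n-k$ cycles is the $k$th elementary symmetric polynomial of $1,\dots,n-1$, so
\begin{equation}\label{eq:count}
|\{\pi:\fc(\pi)=n-k\}|\le\binom nkn^k.
\end{equation}
Take $h=(1+\epsilon/2)\log n$, and $\delta$ so small that Lemma~\ref{lem:fit}(i) applies whenever $\Jb\ge(1+\epsilon)\log n$. For any fixed $\eta$ we then have $\fit_h(\tilde\pi)\ge(1-\eta)n$ w.h.p. By Lemma~\ref{lem:fit}(ii),
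\[
\Prob\big[n-\fc(\tilde\pi)\ge12\eta n/\epsilon\big]\le o(1)+\sum_{k\ge12\eta n/\epsilon}\binom nkn^{-\epsilon k/2+5\eta n}\le o(1)+2^nn^{-\eta n}.
\]
A permutation $\pi$ moves at most $2(n-\fc(\pi))$ points. Since $\eta$ is arbitrary, part (b) follows.

\subsection{Permutations with few errors}

We refine $\tilde\pi$ by a tournament of pairwise tests, in the manner of Le Cam and Birg\'e. Let $\eta\le\delta$ be a constant chosen below, and let $\mathcal C$ be the set of permutations that differ from $\tilde\pi$ in at most $\eta n/2$ places.

Two distinct members $\pi,\pi'$ of $\mathcal C$ agree on a set $F$ with $|F|\ge(1-\eta)n$. Set aside the first $\lfloor\delta n\rfloor$ of the pairs $(x_{\pi(i)},y_i)$, $i\in F$, and compute $\Phi$ from the rest by Lemma~\ref{lem:features}. Let $\hat P$ be the centered Gaussian density whose covariance is the empirical second moment of $(\Phi^\top x,y)$ over the pairs set aside. We say that $\pi$ \emph{beats} $\pi'$ if
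\[
\prod_{i\notin F}\hat P(\Phi^\top x_{\pi(i)},y_i)>\prod_{i\notin F}\hat P(\Phi^\top x_{\pi'(i)},y_i).
\]
Let $\hat\pi$ be the member of $\mathcal C$ that beats all the others, or $\tilde\pi$ if there is none.

The next lemma is a version of the Bhattacharyya bound for database alignment \cite{DCK19} that tolerates an estimated covariance.

\begin{lemma}\label{lem:test}
Let $P$ and $\hat P$ be centered Gaussian densities of a pair $(f,y)$, with covariances $\Omega$ and $\Omega^{1/2}(I+E)\Omega^{1/2}$, where $\|E\|_\op\le\delta/4$. Let $\MI$ be the mutual information of $f$ and $y$ under $P$. If $(f_i,y_i)_{i\le k}$ are iid from $P$ and the permutation $\pi$ of $[k]$ has no fixed point, then
\[
\Prob\Big[\prod_i\hat P(f_{\pi(i)},y_i)\ge\prod_i\hat P(f_i,y_i)\Big]\le\exp\Big(-\frac k2(1-\delta)^2\MI+Ck\|E\|_F^2\Big).
\]
If the pair has dimension $O(m)$ and $\hat P$ is fitted to $\lfloor\delta n\rfloor$ samples from $P$, then $\|E\|_\op\le\delta/4$ and $\|E\|_F^2\le C(1+m^2/n)$ with probability at least $1-e^{-cn}$.
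\end{lemma}

To prove Theorem~\ref{thm:main}(a), consider the comparisons that involve $\id$. In these, $\Phi$ and $\hat P$ are computed from the matched pairs in $F$. Call $F$ \emph{good} if $E$ satisfies the two bounds at the end of Lemma~\ref{lem:test} and
\[
\MI(\Phi)\ge(1-4\delta)J((1-6\delta)n)-\delta\log n.
\]
By Lemma~\ref{lem:curve}(iii), for small $\delta$ this implies $\frac12(1-\delta)^2\MI(\Phi)\ge(1+\epsilon/4)\log n$. Each $F$ with $|F|\ge(1-\delta)n$ is good with probability at least $1-2e^{-cn}$, where $c$ does not depend on $\eta$. Choose $\eta$ so small that there are at most $e^{cn/2}$ sets with $|F|\ge(1-\eta)n$. Then w.h.p.\ all of them are good.

The rows outside $F$ are independent of those in $F$, and $1+m^2/n=o(\log n)$. By Lemma~\ref{lem:test}, the probability that $\id$ fails to beat some permutation that moves between $2$ and $\eta n$ points is at most
\[
o(1)+\sum_{k\ge2}n^k\,n^{-(1+\epsilon/4-o(1))k}=o(1).
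\]
By part (b), $\id\in\mathcal C$ w.h.p., and then every member of $\mathcal C$ moves at most $\eta n$ points. Hence $\hat\pi=\id$ w.h.p. \qed

\section{Proof of Theorem \ref{thm:converse}}

Responses with $s_j=0$ are pure noise and may be discarded, so assume that all $s_j>0$. We put a prior on the columns $b_j$ of $B_*$.
\begin{itemize}
\item \emph{Case I: $d\le\sqrt{n\log n}$.} Let $s_j'=s_j$ and fix any $B_*$ with $B_*^\top B_*=\diag(s)$. By \eqref{eq:oracle}, $J_\infty\le J(t)+o(\log n)$ uniformly in $t\ge\delta n$.
\item \emph{Case II: $d>\sqrt{n\log n}$.} Let $s_j'=(1+\delta)s_j$ and draw $b_j\sim\calN(0,\frac{s_j'}dI_d)$ independently. Since $m=o(d)$, we have $B_*\in\mathcal B$ w.h.p.
\end{itemize}
In either case it suffices to bound the performance of an estimator under the prior. By Lemma~\ref{lem:curve}(i), the learning curve of $(s_j')$ is at most $(1+\delta)^2J$.

\subsection{Impossibility of partial recovery}

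We follow the posterior sampling approach of \cite{WXY22}, with Lemma~\ref{lem:fit} supplying the first moment bound. Let $p(Y\mid X,\pi)$ be the likelihood averaged over the prior. Let $p_0$ be the density under which the columns of $Y$ are independent $\calN(0,(1+s_j')I_n)$, and put $L_\pi=p(Y\mid X,\pi)/p_0(Y)$.

\begin{lemma}\label{lem:likelihood}
If $\Jb\le\log n$, then $\log L_{\pi_*}\le n\Jb+O_\epsilon(\delta)\,n\log n$ w.h.p.
\end{lemma}

Let $h=\max\{0,\Jb-C_\epsilon\delta(\Jb+\log n)\}\le(1-\epsilon)\log n$. Call $\pi$ \emph{typical} if $L_\pi$ obeys the bound of Lemma~\ref{lem:likelihood} and, in case $h>0$, also $\fit_h(\pi)\ge(1-\delta)n$. The learning curve of any $B_*\in\mathcal B$ is at least $J$. So $\pi_*$ is typical w.h.p., by Lemmas~\ref{lem:fit}(i) and~\ref{lem:likelihood}. A sample $\pi'$ from the posterior is then also typical w.h.p., since $(X,Y,\pi')$ and $(X,Y,\pi_*)$ have the same law.

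The posterior mass of $\pi$ is $L_\pi/\sum_\sigma L_\sigma$. The average $\frac1{n!}\sum_\sigma L_\sigma$ is the density of the data with respect to a probability measure, so it is at least $1/n$ with probability at least $1-1/n$. A typical $\pi$ has $\log L_\pi\le nh+O_\epsilon(\delta)n\log n$. Condition on $(B_*,\pi_*)$, and use \eqref{eq:count} and Lemma~\ref{lem:fit}(ii) with $\eta=\delta$. (For $h=0$ the trivial bound on the probability suffices.) For fixed $\zeta>0$ we get
\begin{align*}
\Prob\big[\fc(\pi_*^{-1}\pi')\ge\zeta n\big]
&\le o(1)+\frac n{n!}\sum_{k\le(1-\zeta)n}\binom nkn^k\exp\big((n-k)h+O_\epsilon(\delta)n\log n\big)\\
&\le o(1)+\exp\big(-\epsilon\zeta n\log n+O_\epsilon(\delta)n\log n\big).
\end{align*}
This tends to zero for some $\zeta=O_\epsilon(\delta)$. Fixed points are cycles, so $\E[\overlap(\pi',\pi_*)]\le O_\epsilon(\delta)+o(1)$.

Finally, let $p_{ia}$ be the posterior probability that $\pi_*(i)=a$. For any estimator, the Cauchy--Schwarz inequality gives
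\[
\E[\overlap(\hat\pi,\pi_*)]\le\Big(\frac1n\sum_{i,a}\E p_{ia}^2\Big)^{1/2}=\big(\E[\overlap(\pi',\pi_*)]\big)^{1/2}.
\]
Since $\delta$ is arbitrarily small, part (b) follows.

\subsection{Impossibility of exact recovery}

We find many transpositions that are about as likely as the truth. The second moment method for transpositions appears in \cite{DCK19}. A comparison of their likelihood with a score built from the posterior mean is also used in \cite{WH26}, for a Haar prior.

Let $n_0=\lceil n^{1-\delta}\rceil$, and reveal the partners of the first $k=n-n_0$ responses. Call these matched pairs $\mathcal D$, with design $X_k$. Given $\mathcal D$, the $b_j$ are independent $\calN(\hat b_j,\Xi_j)$. Here $\Xi_j=0$ in Case I and $\Xi_j=(X_k^\top X_k+\frac d{s_j'}I)^{-1}$ in Case II. Put $\hat\tau_j=1+\Tr\Xi_j$.

Let $X'$ and $Y'$ be the remaining rows, listed in their true correspondence. The $j$th column of $Y'$ can be written as
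\[
Y'_j=X'\hat b_j+(I+X'\Xi_jX'^\top)^{1/2}G_j,
\]
where $G$ is an $n_0\times m$ standard Gaussian matrix independent of $(\mathcal D,X')$. Let $g_a$ be the $a$th row of $G$, and $u_a=(\hat b_j^\top x'_a/\sqrt{\hat\tau_j})_{j\le m}$. Given $\mathcal D$, the $u_a$ are iid $\calN(0,\Lambda)$ for some $\Lambda$. Put $J_0=\frac12\log\det(I+\Lambda)$. For a pair $a<b$ let
\[
\bar u=(u_a-u_b)/\sqrt2,\qquad\bar g=(g_a-g_b)/\sqrt2,
\]
and let $\ell_{ab}$ be the log posterior odds, against the truth, of swapping rows $a$ and $b$.

\begin{lemma}\label{lem:linear}
If $J(n)\le(2-\epsilon)\log n$, then w.h.p.\ $J_0\le(2-\epsilon/2)\log n$, and $|\ell_{ab}+2\langle\bar u,\bar u+\bar g\rangle|\le1$ for every pair with $\|\bar u\|\le\log n$.
\end{lemma}

\begin{lemma}\label{lem:pair}
Condition on $\mathcal D$ with $J_0\le(2-\epsilon/2)\log n$. With probability $1-o(1)$, uniformly in $\mathcal D$, a given set of at least $n^{1-\epsilon/8}$ remaining rows contains a pair with $\langle\bar u,\bar u+\bar g\rangle\le0$ and $\|\bar u\|\le\log n$.
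\end{lemma}

Take $\delta<\epsilon/8$. For any fixed $M$, apply Lemma~\ref{lem:pair} to $M$ disjoint sets of $\lfloor n_0/M\rfloor$ rows. By Lemma~\ref{lem:linear}, w.h.p.\ there are $M$ transpositions with $\ell_{ab}\ge-1$. The posterior $\mathsf p$ then satisfies $\mathsf p(\pi_*)\le e/M$. As $M$ is arbitrary, $\E\,\mathsf p(\pi_*)\to0$. Hence for any estimator
\[
\Prob[\hat\pi=\pi_*]\le\E\max_\pi\mathsf p(\pi)\le\Big(\E\sum_\pi\mathsf p(\pi)^2\Big)^{1/2}=\big(\E\,\mathsf p(\pi_*)\big)^{1/2}=o(1).
\]
This proves part (a). \qed

\section{Conclusions and open problems}

Under \eqref{eq:dims}, a single learning curve decides partial, almost exact and exact recovery in shuffled regression. Three questions are left open. The first is to find the thresholds outside \eqref{eq:dims}: Proposition~\ref{prop:sharp} shows that the formula must change, and \cite{WH26} gives part of the answer for $d=m$. The second is to describe the critical windows, since our thresholds are sharp only to first order. The third is computational. Our estimators search over all permutations, and we make no claim about what is achievable in polynomial time.

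\appendix
\section{Additional proofs}

Besides Gaussian concentration and the Gaussian Poincar\'e inequality, we use four known facts.
\begin{enumerate}
\item[(F1)] The extreme singular values of an $N\times r$ standard Gaussian matrix, $r\le N$, have means in $[\sqrt N-\sqrt r,\sqrt N+\sqrt r]$. They lie within $t$ of this interval with probability at least $1-2e^{-t^2/2}$ \cite{DS01}.
\item[(F2)] If $r/N\to\phi\in[0,1]$, the empirical law of these singular values, divided by $\sqrt N$, converges weakly in probability to a law $\mathrm{MP}_\phi$ on $[1-\sqrt\phi,1+\sqrt\phi]$, which is weakly continuous in $\phi$ \cite{MP67}. For $k,d>0$, $r=\min(k,d)$ and $N=\max(k,d)$, the formula for its Stieltjes transform reads
\begin{equation}\label{eq:MP}
v(s,k/d)\triangleq\frac{\tau(s,k/d)-1}s=1-\frac rd+\frac rd\int\frac{\mathrm{MP}_{r/N}(dx)}{1+sNx^2/d}.
\end{equation}
\item[(F3)] A polynomial $Z$ of degree at most four in Gaussian variables satisfies $\|Z\|_{L^q}\le C_q\|Z\|_{L^1}$ for every $q<\infty$ \cite{Jan97}.
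\item[(F4)] Let $z$ be a centered random vector with $\Prob[|F(z)-\E F(z)|\ge t]\le2e^{-c_0t^2}$ for all $t>0$ and all $1$-Lipschitz $F$. Then, with $c$ depending only on $c_0$ \cite{Ada15},
\[
\Prob\big[|z^\top Qz-\E z^\top Qz|\ge t\big]\le2\exp\big(-c\min\{t^2/\|Q\|_F^2,\ t/\|Q\|_\op\}\big).
\]
The hypothesis holds with an absolute $c_0$ for standard Gaussian vectors, for $\sqrt d$ times a Haar matrix in $SO(d)$ with $d\ge3$ \cite{Mec19}, and hence for an independent pair of these.
\end{enumerate}
We also use that multiplying $x\ge0$ by a factor in $[\lambda^{-1},\lambda]$ multiplies $\log(1+x)$ by a factor in the same interval.

\subsection{Proof of Lemma \ref{lem:curve}}

By \eqref{eq:MP}, $v$ is an average of functions $s\mapsto1/(1+sx)$ with $x\ge0$. Thus $v$ is nonincreasing in $s$. Replacing $s$ by $\lambda s$ divides $v$ by at most $\lambda$ and multiplies $1-v$ by at most $\lambda$. Since $R=(1-v)/(s^{-1}+v)$, the claims in (i) about $s$ follow. The equation for $\tau$ can be written as
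\begin{equation}\label{eq:alpha}
\alpha=\frac\tau{\tau-1}-\frac\tau s=\frac{\tau^2R}{s(\tau-1)}.
\end{equation}
The first form shows that $\tau$ decreases in $\alpha$, and that $\tau\le\alpha/(\alpha-1)$ for $\alpha>1$. Formula \eqref{eq:tau} gives $\tau\ge1+s-\alpha s\ge(1-\alpha)(1+s)$. The second form in \eqref{eq:alpha} gives $R=\alpha s^2v/(1+sv)^2$, which lies between $\alpha\kappa^2v$ and $\alpha\kappa^2/v$. It also gives $1-v=\alpha(\tau-1)/\tau\le\alpha\kappa$. This proves (i) and (ii).

Differentiating the second form at fixed $s$, with $\tau=(1+s)/(1+R)$, yields
\[
\frac{d\log\alpha}{d\log R}=\frac1{1+R}+\frac R{1+R}\cdot\frac1{\tau-1}\ge\min\{1,|\alpha-1|\}.
\]
Here we used $1/(1+R)\ge1-\alpha$ and $1/(\tau-1)\ge\alpha-1$. For $|t-n|\le\epsilon n/2$ we have $|t/d-1|\ge\epsilon/4$, so $d\log R/d\log t\le4/\epsilon$. This proves the first claim of (iii). It also gives $J(n)=O_\epsilon(J((1-\epsilon/2)n))$, and $\Jb\ge\frac\epsilon2J((1-\epsilon/2)n)$ proves the second. \qed

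\subsection{The spectrum of the design}

Call an integer $k$ \emph{admissible} if $\delta n\le k\le2n$ and $|k-d|\ge\delta n$. Every subinterval of $[\delta n,2n]$ of length $3\delta n$ contains one. For admissible $k$, put $r=\min(k,d)$ and $N=\max(k,d)$, so that $r/N\le1-\delta/3$ and $N\ge\delta n$.

\begin{lemma}\label{lem:spectrum}
Let $k$ be admissible and let $X_k$ be a $k\times d$ standard Gaussian matrix. With probability at least $1-e^{-cn}$, the $r$ nonzero eigenvalues of $X_k^\top X_k$ lie in $[cN,CN]$ and, for all $s>0$, the number $\hat\tau(s)=1+\Tr(X_k^\top X_k+\frac dsI)^{-1}$ satisfies
\[
(1-\delta)\log\frac{1+s}{\tau(s,k/d)}\le\log\frac{1+s}{\hat\tau(s)}\le(1+\delta)\log\frac{1+s}{\tau(s,k/d)}.
\]
\end{lemma}

\begin{proof}
The first claim follows from (F1). Let $\hat\nu$ be the empirical law of the $r$ singular values of $X_k/\sqrt N$. Applying (F1) and (F2) along subsequences shows that the Wasserstein distance $W_1(\hat\nu,\mathrm{MP}_{r/N})$ has mean $o(1)$, uniformly in $r\le N$. It is an $N^{-1/2}$-Lipschitz function of $X_k$. Hence it is below any prescribed positive constant with probability at least $1-e^{-cn}$.

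Now $\hat v=(\hat\tau-1)/s$ is given by \eqref{eq:MP} with $\hat\nu$ in place of $\mathrm{MP}_{r/N}$. On a compact subinterval of $(0,\infty)$, the logarithms of $1/(1+ux^2)$ and $ux^2/(1+ux^2)$ are Lipschitz in $x$, uniformly in $u>0$. So $\hat v/v$ and $(1-\hat v)/(1-v)$ are as close to one as we wish, for all $s$ at once. The same then holds for the ratio of $(1+s)/\hat\tau-1=(1-\hat v)/(s^{-1}+\hat v)$ to $R$.
\end{proof}

We record a deterministic consequence. Suppose that $r$ of the numbers $\mu_1,\dots,\mu_d$ lie in $[cN,CN]$ and the others vanish. Put $q_i=s\mu_i/(d+s\mu_i)$ and $\hat\tau=1+\frac sd\sum_i(1-q_i)$, which agrees with $\hat\tau(s)$ when the $\mu_i$ are the eigenvalues. Then
\begin{equation}\label{eq:filter}
\sum_iq_i^2\le CN\log\frac{1+s}{\hat\tau},\qquad\text{and}\qquad\hat\tau\ge c(1+s)\quad\text{if }k<d.
\end{equation}
For the first bound, use $q_i\le\min\{1,CsN/d\}\le C'\frac Nd\frac s{1+s}$ and $\frac s{(1+s)d}\sum_iq_i=1-\frac{\hat\tau}{1+s}\le\log\frac{1+s}{\hat\tau}$. For the second, note that at least $\delta d/3$ of the $q_i$ vanish.

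\subsection{Proof of Lemma \ref{lem:features}}

\emph{The rule.} If $k\le4\delta n$, let $\Phi$ have no columns. Otherwise discard at most $3\delta n$ pairs so that the number left is admissible. Call this number $k$ again, and call the data $(X,Y)$. Write $X^\top X=\sum_{i\le d}\mu_iv_iv_i^\top$. Round each nonzero $\mu_i$ down to an integer power $\tilde\mu_i$ of $1+\delta$, and set $\tilde\mu_i=0$ otherwise. For each nonzero value $\nu$ of the $\tilde\mu_i$, let $P_\nu=\sum_{i:\tilde\mu_i=\nu}v_iv_i^\top$.

On the event of Lemma~\ref{lem:spectrum}, the number of such values is at most a constant $K_1$. If there are more, let $\Phi$ have no columns. Otherwise let $\Phi$ be an orthonormal basis of the span of the columns of all the matrices $P_\nu X^+Y$, where $X^+$ is the pseudoinverse. We choose the basis as a function of the span, so the rule has the stated invariance.

\emph{A predictor in the span.} By invariance, assume that $\Sigma=I$ and that $B_*$ has orthogonal columns $b_j$ with $\|b_j\|^2=s_j$. Ignore those with $s_j=0$. Condition on eigenvalues satisfying Lemma~\ref{lem:spectrum}, and put
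\[
q_{ij}=\frac{s_j\tilde\mu_i}{d+s_j\tilde\mu_i},\qquad\tilde\tau_j=1+\frac{s_j}d\sum_i(1-q_{ij}),\qquad\tilde J=\frac12\sum_j\log\frac{1+s_j}{\tilde\tau_j}.
\]
Rounding changes $q_{ij}$ and $1-q_{ij}$ by factors of at most $1+\delta$. Hence $\tilde J\ge(1+\delta)^{-2}(1-\delta)J(k)\ge(1-3\delta)J(k)$.

The vector $\hat b_j=\sum_iq_{ij}v_iv_i^\top X^+Y_j$ lies in the span of $\Phi$, and
\[
v_i^\top(\hat b_j-b_j)=-(1-q_{ij})\sqrt{s_j/d}\,\zeta_{ij}+q_{ij}\,g_{ij}/\sqrt{\mu_i},
\]
with the last term absent if $\mu_i=0$. By rotation invariance of $X$, the matrix $\zeta/\sqrt d$ consists of columns of a Haar orthogonal matrix, and $g$ is an independent standard Gaussian array. The identity $q_{ij}/\tilde\mu_i=(1-q_{ij})s_j/d$ gives $1+\E\|\hat b_j-b_j\|^2\le\tilde\tau_j$.

Let $Z=\sum_j\|\hat b_j-b_j\|^2/\tilde\tau_j$. The coordinates of $y$ are independent. Subadditivity of conditional entropy and $\log x\le x-1$ therefore give
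\begin{equation}\label{eq:MIlower}
\MI(\Phi)\ge\frac12\sum_j\log\frac{1+s_j}{1+\|\hat b_j-b_j\|^2}\ge\tilde J-\frac12(Z-\E Z).
\end{equation}

\emph{Concentration.} The variable $Z$ is a quadratic form in $(\zeta,g)$ with one $2\times2$ block for each $(i,j)$. By the identity above, the coefficients of $g_{ij}^2$ and $\zeta_{ij}g_{ij}$ are at most $Cq_{ij}/N$ in absolute value. So is the coefficient of $\zeta_{ij}^2$ when $k>d$. When $k<d$, subtract from $Z$ the constant $\sum_j\frac{s_j}{d\tilde\tau_j}\sum_i\zeta_{ij}^2$. The coefficient of $\zeta_{ij}^2$ then has absolute value at most $2s_jq_{ij}/(d\tilde\tau_j)\le Cq_{ij}/N$, by \eqref{eq:filter}. In both cases \eqref{eq:filter} shows that the matrix $Q$ of the form satisfies
\[
\|Q\|_\op\le C/N,\qquad\|Q\|_F^2\le C\tilde J/N.
\]
For $d\ge3$ we may take the Haar matrix in $SO(d)$, because changing the sign of one row of both $\zeta$ and $g$ preserves $Z$. For $d\le2$ the array $\zeta$ is centered and bounded by an absolute constant. So (F4) applies, and $Z-\E Z\le2\delta(\tilde J+\log n)$ except with probability $2e^{-cn\log n}$. Substituting in \eqref{eq:MIlower} completes the proof. \qed

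\subsection{Proof of Lemma \ref{lem:whiten}}

For a kernel $\theta=(A,\Gamma)$ write $L=\Gamma^{1/2}$ and $D=D(\theta)$. Apply the inequalities $(\sqrt x-1)^2\le x-1-\log x$ and $-\log x\le(x-1-\log x)+1$ to the eigenvalues of $\Gamma$. This gives
\begin{equation}\label{eq:Dbounds}
\|A\|_F^2+\|L-I\|_F^2\le2D,\qquad-\log\det L\le D+m/2.
\end{equation}
Let $E=V_a^{-1}-I$. By (F1) and $\E\|V_a-I\|_F^2=O(m^2/n)$, w.h.p.\ $\|E\|_\op=o(1)$ and $\|E\|_F^2=o(\log n)$. For $i\in T_a$ we have $\omega_i=\frac12(y_i^\top Ey_i-\log\det(I+E))$, and $y_i$ is independent of $E$. Thus $\E[|\omega_i|\mid E]\le\|E\|_F+\|E\|_F^2$ when $\|E\|_\op\le\frac12$. Markov's inequality gives the first claim. The second is a chi-squared bound. For the third,
\[
2\big(D^{V_a}(\theta)-D\big)=\Tr E\big(AA^\top+(L-I)^2+2(L-I)\big)+\Tr E-\log\det(I+E).
\]
By \eqref{eq:Dbounds}, $|D^{V_a}(\theta)-D|\le\|E\|_\op D+\|E\|_F\sqrt{2D}+\|E\|_F^2\le D/2+o(\log n)$. \qed

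\subsection{Proof of Lemma \ref{lem:mixture}}

We may assume that $\sum_i\lambda_\theta(f_i,y_i)\ge0$, since otherwise the claim for the kernel $(0,I)$ is stronger. Let a matrix $[A',L']\in\R^{m\times(p+m)}$ represent the kernel $(A',L'L'^\top)$, and let $G$ be standard Gaussian of this size. Take $\varpi$ to be the law of $[0,I]+\sqrt{2/(\gamma n)}\,G$.

Given $\theta$, define $L$ and $D$ as in \eqref{eq:Dbounds}. Let $H=[H_1,H_2]$ be distributed as $G/\sqrt n$ conditioned on $\|G\|_\op\le5\sqrt p$. This event has probability at least $1/2$, by (F1) and Markov's inequality. Let $\nu$ be the law of $[A,L]+LH$. By Jensen's inequality, the left side of the lemma is at least
\[
\E_{\theta'\sim\nu}\sum_i\lambda_{\theta'}(f_i,y_i)-\KL(\nu\|\varpi).
\]
The density of $\nu$ is at most $2(n/2\pi)^{m(p+m)/2}(\det L)^{-(p+m)}$. Using $\E H=0$, \eqref{eq:Dbounds} and $\|L\|_F^2\le2m+4D$, we get
\[
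\KL(\nu\|\varpi)\le Cp^2-(p+m)\log\det L+\frac{\gamma n}4\Big(2D+\frac{25p}n\|L\|_F^2\Big)\le\Big(\frac{\gamma n}2+Cp\Big)D+Cp^2.
\]
With $z_i=L^{-1}(y_i-Af_i)$, we have
\[
\lambda_{\theta'}(f_i,y_i)-\lambda_\theta(f_i,y_i)=-\log\det(I+H_2)-\tfrac12\|(I+H_2)^{-1}(z_i-H_1f_i)\|^2+\tfrac12\|z_i\|^2.
\]
The terms linear in $H$ have mean zero, so the mean of this difference is at least $-\frac{Cp}n(m+\|z_i\|^2+\|f_i\|^2)$. Finally, $\sum_i\lambda_\theta\ge0$ and \eqref{eq:Dbounds} give $\sum_i\|z_i\|^2\le\sum_i\|y_i\|^2+n(2D+m)$. The lemma follows, since $Cp\le\gamma n/2$ for large $n$. \qed

\subsection{Proof of Lemma \ref{lem:test}}

Write $P_\pi=\prod_iP(f_{\pi(i)},y_i)$ and $b(P)=\int\sqrt{P_\id P_\pi}$. After separate linear changes of $f$ and $y$, we may assume that $f$ is standard and that the $j$th coordinate of $y$ is $\sqrt{r_j}$ times that of $f$ plus independent standard noise. Then $\MI=\frac12\sum_j\log(1+r_j)$. The eigenvalues $a_1,\dots,a_k$ of $\frac14(I-\Pi)^\top(I-\Pi)$ lie in $[0,1]$ and sum to $k/2$. With $z\sim\calN(0,I_k)$, the inequality $1+ra\ge(1+r)^a$ gives
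\[
b(P)=\prod_j\E e^{-r_j\|(I-\Pi)z\|^2/8}=\prod_{j,l}(1+r_ja_l)^{-1/2}\le e^{-k\MI/2}.
\]

In one dimension, for $\beta=1/\delta$ and $|x|\le\delta/2$,
\[
\int\varphi_{1+x}^\beta\varphi_1^{1-\beta}=(1+x)^{(1-\beta)/2}\big(1+(1-\beta)x\big)^{-1/2}\le e^{Cx^2}.
\]
Apply this to the eigenvalues of $E$ and of $(I+E)^{-1}-I$, and put $M=e^{Ck\|E\|_F^2}$. H\"older's inequality then gives, for any $Z\ge0$ and any permutation $\sigma$,
\[
\E_{P_\sigma}Z^{1-\delta}\le M(\E_{\hat P_\sigma}Z)^{1-\delta},\qquad\E_{\hat P_\sigma}Z^{1-\delta}\le M(\E_{P_\sigma}Z)^{1-\delta}.
\]
By the first bound, the probability in the lemma is at most $\E_{P_\id}(\hat P_\pi/\hat P_\id)^{(1-\delta)/2}\le Mb(\hat P)^{1-\delta}$. By Cauchy--Schwarz and the second bound, with $Z=\sqrt{P_\pi/P_\id}$,
\[
b(\hat P)\le\big(\E_{\hat P_\id}Z^{1-\delta}\cdot\E_{\hat P_\pi}Z^{-(1-\delta)}\big)^{1/2}\le Mb(P)^{1-\delta}.
\]
This proves the first claim.

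For the second, $I+E=G^\top G/n'$, where $n'=\lfloor\delta n\rfloor$ and $G$ is standard Gaussian with $O(m)$ columns. The operator norm bound follows from (F1). Let $F=(\sum_l(\sigma_l-1)^2)^{1/2}$, where the $\sigma_l$ are the singular values of $G/\sqrt{n'}$. Then $F$ is $n'^{-1/2}$-Lipschitz in $G$, and $\E F^2\le\E\|E\|_F^2\le Cm^2/n$. So $F\le Cm/\sqrt n+1$ with probability at least $1-e^{-cn}$. It remains to note that $\|E\|_F\le3F$ when $\|E\|_\op\le1$. \qed

\subsection{Proof of Lemma \ref{lem:likelihood}}

Take $\pi_*=\id$. In Case I, $\log L_\id$ is a sum of $n$ iid terms with mean $J_\infty$ and, as in \eqref{eq:infovar}, variance at most $2J_\infty$. Since $J_\infty\le\Jb/(1-\delta)+o(\log n)$, the claim follows.

In Case II, let $\Omega_j=I+s_j'XX^\top/d$. Then
\[
\log L_\id=\frac12\sum_j\big[n\log(1+s_j')-\log\det\Omega_j\big]+\frac12\sum_j\Big[\frac{\|Y_j\|^2}{1+s_j'}-Y_j^\top\Omega_j^{-1}Y_j\Big].
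\]
Here $\sum_jY_j^\top\Omega_j^{-1}Y_j\sim\chi^2_{nm}$, and $\|Y_j\|^2\sim(1+\|b_j\|^2)\chi^2_n$ given $B_*$. As the $b_j$ are independent, the second sum has $L^1$ norm $O(m\sqrt n+n\sqrt{m/d})=o(n\log n)$. For the first sum, the Poincar\'e inequality and the mean of the inverse Wishart law give
\[
\Var\log\det\Omega_j\le4\,\E\Tr(X^\top X)^+=\frac{4\min(n,d)}{|n-d|-1}\le C.
\]
So the first sum has standard deviation $O(m)$, and it remains to bound its mean. Adding one row at a time and using the matrix determinant lemma, this mean equals $\sum_{k=0}^{n-1}\Delta_k$, where
\[
\Delta_k=\frac12\sum_j\E\log\frac{1+s_j'}{1+x^\top\Xi_{jk}x},\qquad\Xi_{jk}=\Big(X_k^\top X_k+\frac d{s_j'}I\Big)^{-1},
\]
and $x$ is a fresh covariate. The sequence $\Delta_k$, defined for all $k\ge0$, is nondecreasing.

Let $k$ be admissible and fix $j$. Write $s=s_j'$, $\Xi=\Xi_{jk}$ and $Z=1+x^\top\Xi x$, so that $\E_xZ=\hat\tau(s)$. If $k>d$, then $Z\ge1$ and $\tau(s,k/d)\le C$. If $k<d$, the kernel of $X_k$ gives $Z\ge1+\frac sd\chi^2_{d-k}$, whence $\E_xZ^{-2}\le C(1+s)^{-2}$. In both cases, for almost every $X_k$,
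\[
\E_x\log\frac{1+s}Z\le\log\frac{1+s}{\tau(s,k/d)}+C.
\]
We use this bound off the event of Lemma~\ref{lem:spectrum}. On that event, $\|\Xi\|_F\le C/\sqrt n$ if $k>d$, and $\|\Xi\|_F\le s/\sqrt d$ if $k<d$. Therefore
\[
\E_x\log\frac{\hat\tau(s)}Z\le\E_x\frac{|\hat\tau(s)-Z|}Z\le\sqrt2\,\|\Xi\|_F(\E_xZ^{-2})^{1/2}\le\frac C{\sqrt n}.
\]
Together these give $\Delta_k\le(1+\delta)^3J(k)+Cm/\sqrt n$ for admissible $k$. For any $k<n$ there is an admissible integer in $[k+\delta n,k+4\delta n]$. By monotonicity and Lemma~\ref{lem:curve}(iii),
\[
\sum_{k<n}\Delta_k\le(1+\delta)^3\int_0^{(1+4\delta)n}J(t)\,dt+o(n\log n)\le n\Jb+O_\epsilon(\delta)\,n\log n,
\]
as required. \qed

\subsection{Proof of Lemma \ref{lem:linear}}

In Case I, $J_0=J_\infty\le J(n)+o(\log n)$, and $\ell_{ab}=-2\langle\bar u,\bar u+\bar g\rangle$ exactly. Consider Case II. The integer $k=n-n_0$ is admissible. Condition on an $X_k$ satisfying Lemma~\ref{lem:spectrum}, so that
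\[
\hat J\triangleq\frac12\sum_j\log\frac{1+s_j'}{\hat\tau_j}\le(1+\delta)^3J(n).
\]
The $\hat b_j$ are independent centered Gaussian vectors with $\E\|\hat b_j\|^2=1+s_j'-\hat\tau_j$. By Hadamard's inequality and concavity of the logarithm,
\[
J_0\le\frac12\sum_j\log\Big(1+\frac{\|\hat b_j\|^2}{\hat\tau_j}\Big)\le\hat J+\frac12\sum_j\frac{\|\hat b_j\|^2-\E\|\hat b_j\|^2}{1+s_j'}.
\]
The last term has variance at most $\frac12\sum_j(1-\frac{\hat\tau_j}{1+s_j'})^2\le\hat J$. Chebyshev's inequality gives the bound on $J_0$.

\emph{The predictive covariances are nearly scalar.} We have
\begin{equation}\label{eq:Xi}
\frac{\|\Xi_j\|_\op}{\hat\tau_j}\le\frac Cn,\qquad\frac{\|\Xi_j\|_F^2}{\hat\tau_j^2}\le\frac Cn\min\Big\{1,\ \log\frac{1+s_j'}{\hat\tau_j}\Big\}.
\end{equation}
To see this, use \eqref{eq:filter} with $s=s_j'$. If $k>d$, the eigenvalues of $\Xi_j$ are $q_i/\mu_i\le Cq_i/n$. If $k<d$, those of $\Xi_j/\hat\tau_j$ are at most $C\kappa/d$, where $\kappa=s/(1+s)$. In that case $q_i\ge c\kappa$ for $k$ indices, so $\kappa^2\le C\sum_iq_i^2/k$.

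Define $E_j$ by $I+X'\Xi_jX'^\top=\hat\tau_j(I+E_j)$. For a fixed unit vector $z$, the vector $X'^\top z$ is standard Gaussian. So (F4) and \eqref{eq:Xi} give $|z^\top E_jz|\le1/4$ except with probability $2e^{-cn}$. A $\frac14$-net of size $9^{n_0}$ shows that w.h.p.\ $\|E_j\|_\op\le1/2$ for all $j$.

Next, for a coordinate vector $e_a$, the sum $\sum_j\|E_je_a\|^2$ is a nonnegative polynomial of degree four in $X'$. Its mean is $(n_0+1)\sum_j\|\Xi_j\|_F^2/\hat\tau_j^2\le Cn^{-\delta}\log n$. By (F3) with a large fixed $q$, w.h.p.\ it is at most $n^{-\delta/2}$ for all $a$. Condition on $\mathcal D$ and on an $X'$ with both properties.

\emph{The odds of a swap.} Fix a pair with $\|\bar u\|\le\log n$. Let $w=(e_a-e_b)/\sqrt2$, $Q_j=(I+E_j)^{1/2}$ and $\varepsilon_j=\|E_jw\|$, so that $\sum_j\varepsilon_j^2\le2n^{-\delta/2}$. The swap acts on each column of $Y'$ as $I-2ww^\top$. It changes the standardized residual from $G_j$ to $G_j-2(\bar u_j+w^\top Q_jG_j)Q_j^{-1}w$. Hence
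\[
\ell_{ab}=-2\sum_j(\bar u_j+w^\top Q_jG_j)(\gamma_j\bar u_j+\beta_j^\top G_j),\qquad\gamma_j=\|Q_j^{-1}w\|^2,\quad\beta_j=\gamma_jQ_jw-Q_j^{-1}w.
\]
By the spectral theorem, $\|Q_jw-w\|$, $|\gamma_j-1|$ and $\|\beta_j\|$ are $O(\varepsilon_j)$. Since $\gamma_j=1-w^\top E_jw+O(\varepsilon_j^2)$, we also have $w^\top Q_j\beta_j=\gamma_j(1+w^\top E_jw)-1=O(\varepsilon_j^2)$.

So the $j$th product differs from $(\bar u_j+\bar g_j)\bar u_j$ by a variable with mean $O(\varepsilon_j\bar u_j^2+\varepsilon_j^2)$ and variance $O(\varepsilon_j^2(1+\bar u_j^2))$. These variables are independent. Thus $\ell_{ab}+2\langle\bar u,\bar u+\bar g\rangle$ is a quadratic polynomial in $G$ with $L^2$ norm $O(n^{-\delta/4}\log^2n)$. By (F3) it exceeds one in absolute value with probability at most $n^{-3}$. A union bound over pairs completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:pair}}

Rotate so that $\Lambda$ is diagonal, and drop the coordinates where it vanishes. Let $P$ be the law of $z_a=(u_a,g_a)$, and put
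\[
F(z_1,z_2)=\exp\big(J_0-\langle\bar u,\bar u+\bar g\rangle\big).
\]
Completing the square shows that $F$ is the density, with respect to $P\otimes P$, of an exchangeable centered Gaussian law $\nu$. Under $\nu$, the vectors
\[
\bar u\sim\calN(0,\Lambda(I+\Lambda)^{-1}),\qquad\bar u+\bar g\sim\calN(0,I),\qquad(z_1+z_2)/\sqrt2\sim P
\]
are independent. In particular $\langle\bar u,\bar u+\bar g\rangle$ is symmetric, with variance $\E_\nu\|\bar u\|^2\le2J_0$, and $\KL(\nu\|P\otimes P)=J_0$.

Let $F_1$ be the density of one marginal of $\nu$ with respect to $P$. Superadditivity of divergence from a product measure gives $\E_\nu\log F_1\le J_0/2$. In coordinates where $P$ is standard, the covariance of $(\bar u,\bar g)$ under $\nu$ consists of $2\times2$ blocks of trace $2$. So the eigenvalues $a_l$ of the marginal covariance lie in $[\frac12,\frac32]$, and
\[
\Var_\nu\log F_1=\frac12\sum_l(a_l-1)^2\le C\sum_l(a_l-1-\log a_l)\le CJ_0.
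\]

Let $t=(\log n)^{3/4}$, and let $\mathcal G$ be the event that
\[
-t\le\langle\bar u,\bar u+\bar g\rangle\le0,\qquad\|\bar u\|\le\log n,\qquad F_1(z_1),F_1(z_2)\le e^{J_0/2+t}.
\]
By symmetry and Chebyshev's inequality, $\nu(\mathcal G)\ge\frac12-o(1)$. Let $U$ be the average of $F\mathbf 1_{\mathcal G}$ over all pairs of the $n'$ given rows. Then $\E U=\nu(\mathcal G)$. The function $F\mathbf 1_{\mathcal G}$ has second moment at most $e^{J_0+t}$, and its conditional mean given $z_1$ has second moment at most $e^{J_0/2+t}$. Therefore
\[
\Var U\le Ce^t\big(e^{J_0}/n'^2+e^{J_0/2}/n'\big)\le Ce^tn^{-\epsilon/8}=o(1),
\]
and $U>0$ w.h.p. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Let $\mathcal I$ be the mutual information between $\pi_*$ and $(X,Y)$. A guess independent of $\pi_*$ has overlap at least $1/2$ with probability at most $1/\lceil n/2\rceil!$. By data processing, every estimator satisfies
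\[
\Prob[\overlap(\hat\pi,\pi_*)\ge1/2]\le\frac{\mathcal I+\log2}{\log(\lceil n/2\rceil!)}.
\]
So it suffices to construct priors with $\mathcal I\le\frac18n\log n$ and with $\Jb\ge3\log n$ w.h.p.

(a) Let $r=\lfloor\frac14\sqrt{n\log n}\rfloor$, $d=m=Mr$ for a large fixed integer $M\ge4$, and $\kappa=d/(8n)$. Take $B_*=\sqrt\kappa\,UV^\top$ and $\Sigma=I-B_*^\top B_*$, where $U$ and $V$ are independent uniform $d\times r$ matrices with orthonormal columns. Then $r$ of the $s_j$ equal $\kappa/(1-\kappa)$. Lemma~\ref{lem:curve}(ii) gives $\Jb\ge c_1rd/n$ for an absolute $c_1>0$, and this exceeds $3\log n$ for large $M$.

Bound $\mathcal I$ by the divergence of the matched data from independent standard Gaussians, and that divergence by the logarithm of the second moment of the likelihood ratio. With $B'=\sqrt\kappa\,U'V'^\top$ an independent copy of $B_*$,
\[
e^{\mathcal I}\le\E\det(I-B_*^\top B')^{-n}\le e^{nr\kappa^2}\,\E\exp\Big(\frac d8\langle U^\top U',V^\top V'\rangle\Big).
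\]
The matrices $U^\top U'$ and $V^\top V'$ are independent. Each is distributed as the top $r\times r$ block of $O$ in the polar decomposition $G=O(G^\top G)^{1/2}$ of a $d\times r$ standard Gaussian matrix. By (F1), $\E[G\mid O]=aO$ with $a\ge\sqrt d-\sqrt r\ge\sqrt d/2$. Jensen's inequality bounds the last expectation by $\E e^{\langle G_1,G_2\rangle/2}=(3/4)^{-r^2/2}\le e^{r^2}$, where $G_1,G_2$ are independent $r\times r$ standard Gaussian matrices. Thus $\mathcal I\le r^2+nr\kappa^2\le(\frac1{16}+o(1))n\log n$.

(b) Draw $(b,b_0)\sim\calN(0,I_n/n)$ with $b\in\R^{n-1}$, and let $\sigma^2=n^{-20n}$. Take
\[
y_i=\big(b^\top x_{\pi_*(i)}+b_0z_i+\sigma z_i',\ z_i\big),
\]
where the $z_i$ and $z_i'$ are independent standard Gaussians. This is model \eqref{eq:model} with $s_1=\|b\|^2/\sigma^2$ and $s_2=0$. Since $\tau(s_1,t/d)\le2n$ for $t\ge n-\frac12$, we have $\Jb\ge\frac1{4n}\log\frac{s_1}{2n}\ge3\log n$ w.h.p.

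Given $X$, $z$ and $\pi_*$, the first column of $Y$ is $\calN(0,\sigma^2I+GG^\top/n)$, where $G=[\Pi_*X,z]$ is an $n\times n$ standard Gaussian matrix. Since $(X,z)$ is independent of $\pi_*$, the Gaussian maximum entropy bound gives
\[
\mathcal I\le\frac n2\log(1+\sigma^2)-\frac12\E\log\det\frac{GG^\top}n=\frac n2\log(1+\sigma^2)-\frac12\sum_{k=1}^n\E\log\frac{\chi^2_k}n=O(n).
\]
This completes the proof. \qed

\end{document}
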